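\documentclass[10pt,a4paper,oneside]{report}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{condition}{Condition 1}

\begin{document}

\begin{center}
\vspace*{2cm}
{\Huge A short proof of Linnik's theorem\\[3mm] with exponent 5.2}\\[12mm]
{\Large Claude. Autonomous unpublished manuscript}
\end{center}

\tableofcontents

\chapter{Introduction}

\section{Abstract}
In 2009 Xylouris \cite{Xyl09} showed that every reduced residue class modulo $q$ contains a prime $p\ll q^{5.2}$, with an effective constant. His proof extends a long paper of Heath-Brown \cite{Hea92} and rests on many computer-generated tables. We give a short proof that assumes no result of either work and needs no computer. It compares two inequalities for the zeros near $s=1$. One is a density estimate that comes from Jensen's formula, and the other expresses the positivity of a single square.

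\section{Notation}
\begin{itemize}
\item $\LL=\log q$, $L=5.2$ and $x_+=\max\{x,0\}$. The functions of von Mangoldt and M\"obius are $\Lambda$ and $\mu$.
\item All characters have modulus $q$, and $\chi_0$ is the principal one. We put $\delta_\chi=1$ if $\chi=\chi_0$, and $\delta_\chi=0$ otherwise.
\item A \emph{zero} is a zero $\rho=\beta+i\gamma$, $0<\beta<1$, of some $L(s,\chi)$, taken together with its character. A zero of order $m$ counts as $m$ different zeros. We always write
\[ \lambda=(1-\beta)\LL . \]
\item $\eps>0$ is a sufficiently small absolute constant, and $q\ge q_0(\eps)$. The constant in $O(\eps)$ is absolute. Other implied constants may depend on $\eps$ and on fixed auxiliary functions, and $o(1)$ refers to $q\to\infty$. All constants and rates of convergence are effective.
\end{itemize}

\section{Introduction to the problem}
Let $P(q)$ be the least number such that the primes up to $P(q)$ meet every reduced class modulo $q$. Linnik \cite{Lin44} proved that $P(q)$ is bounded by a constant times a fixed power of $q$. Table 1 lists some of the exponents found since. A longer list is in \cite{Xyl09}.

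\begin{center}
\begin{tabular}{|llll|}
\multicolumn{4}{c}{\textbf{Table 1. Some admissible exponents}}\\ \hline
Exponent & Year & Author & Reference\\ \hline
80 & 1977 & Jutila & \cite{Jut77}\\
20 & 1981 & Graham & \cite{Gra81}\\
5.5 & 1992 & Heath-Brown & \cite{Hea92}\\
5.2 & 2009 & Xylouris & \cite{Xyl09}\\
5 & 2011 & Xylouris & \cite{Xyl11}\\ \hline
\end{tabular}
\end{center}

These proofs combine three principles: a zero-free region, the Deuring--Heilbronn phenomenon, and a log-free density estimate. The last three proofs also bound each of the first few zeros in terms of the others, separately for several types of character and for many numerical ranges. Zhao \cite{Zha25} indicates, without details, another route to the exponent $5$. His method uses density theorems of Pintz \cite{Pin18} and still draws on the tables of \cite{Hea92,Xyl09}.

Sieve proofs avoid these tables but give much larger exponents. Matom\"aki, Merikoski and Ter\"av\"ainen \cite{MMT24} obtain $350$. Granville \cite{Grv26} obtains $138$, using the recent exclusion of Siegel zeros.

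Smaller exponents now follow from much deeper theorems. These are OpenAI's zero-free half-plane $\re s>7/8$ \cite{Ope26} and the Alp\"oge--Claude proof of the Riemann hypothesis for Dirichlet $L$-functions, described in \cite{Ban26}. The latter gives every exponent above $2$. A deduction from either theorem leaves the difficulty inside that theorem. We use neither of them, nor the exclusion of Siegel zeros.

\section{Summary of results}
We prove the main theorem of \cite{Xyl09}.

\begin{theorem}\label{main}
We have $P(q)\ll q^{5.2}$, and the implied constant is effectively computable.
\end{theorem}

The main new ingredient is Lemma \ref{density}. It bounds the zeros near $s=1$ of all characters, with multiplicity, by
\[ \sum_\rho \frac{(\xi-\lambda)_+}{1+\gamma^2}\le (6+O(\eps))\,(e^{11\xi/6}-e^{\xi})\qquad(\xi\ge1). \]

Suppose that some class contains no small prime. The explicit formula then assigns to each zero a weight of at most $e^{-L\lambda}$, and these weights add up to at least $1-o(1)$. The density estimate says that little of this weight lies far from the line $\re s=1$. Lemma \ref{square}, applied with the same weights, says that it cannot lie close to that line. The two statements contradict each other unless a real character has a real zero with $\lambda<0.22$. That case is settled by one repulsion lemma.

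\section{Comments on the proof}
\subsubsection{What is no longer needed}
There are no tables for the second and third zeros, no computer estimates of suprema, and only two final cases. The zero-free region is needed only with the constant $0.22$, so we do not reprove the constant $0.440$ of \cite[Theorem 1.2]{Xyl09}. We also do without the separate treatment of Siegel zeros in \cite{Hea90}, which \cite{Xyl09} quotes. Everything that we assume is listed in \S\ref{inputs}.

\subsubsection{Origin of the ideas}
The closest earlier works are \cite{Hea92} and \cite{Pin18}.
\begin{itemize}
\item Lemmas \ref{logder} and \ref{smooth} are versions of \cite[Lemmas 3.1, 5.2, 5.3]{Hea92}. We prove them by the maximum principle. Convolution squares as test functions come from \cite[\S7]{Hea92}, and the proof of Lemma \ref{repulsion} follows the method of \cite[\S8]{Hea92}.
\item The cosine polynomial in Lemma \ref{zerofree} was used for the same purpose by Liu and Wang \cite{LW98}.
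\item Detecting zeros with a product of two sieve weights is Selberg's idea, developed in \cite{Jut77}, \cite{Gra81} and \cite[\S11]{Hea92}. Counting zeros by a mollified second moment goes back to Bohr, Landau, Littlewood and Selberg.
\item Lemma \ref{square} is a weighted form of \cite[Lemma 12.1]{Hea92}. Pintz \cite[Theorems H and J]{Pin18} extended that lemma to all zeros through a comparison of Laplace transforms. Our inequality (\ref{compare}) replaces his comparison, which is checked by computer.
\end{itemize}
Two steps appear to be new. The first is Lemma \ref{density}, where only a short window of the second sieve weight is kept at each scale. The second is the use of the terms of the explicit formula as the weights in Lemma \ref{square}.

\subsubsection{On the calculations}
The numerical work consists of about a dozen evaluations of elementary expressions. A pocket calculator suffices.

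\chapter{Preparations}

\section{Quoted results}\label{inputs}
We use three classical theorems.

\medskip\noindent\textbf{Burgess} \cite{Bur86}. For $\chi\ne\chi_0$, $y\ge1$ and $\nu>0$,
\begin{equation}\label{burgess}
\sum_{n\le y}\chi(n)\ll_\nu y^{2/3}q^{1/9+\nu}.
\end{equation}

\noindent\textbf{Graham} \cite{Gra78}. Put $\Lambda_z(n)=\sum_{d\mid n,\ d\le z}\mu(d)\log(z/d)$. For $1\le z_1\le z_2\le y$,
\begin{equation}\label{graham}
\sum_{n\le y}\Lambda_{z_1}(n)\Lambda_{z_2}(n)=y\log z_1+O(y).
\end{equation}

\noindent\textbf{Montgomery} \cite[Theorem 12.1]{Mon71}. For $U\ge2$ and $0\le\sigma\le1$,
\begin{equation}\label{montgomery}
\#\{\rho:\ \beta\ge\sigma,\ |\gamma|\le U\}\ll (qU)^{5(1-\sigma)/2}\log^{14}(qU).
\end{equation}
For $\sigma<1/2$ this follows from the count of all zeros. Because of its logarithms, (\ref{montgomery}) serves only to discard zeros far from $s=1$.

\medskip
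We also use the following textbook facts (see \cite{Dav00}):
\begin{itemize}
\item the P\'olya--Vinogradov bound $\sum_{n\le y}\chi(n)\ll q^{1/2}\LL$ for $\chi\neq\chi_0$;
\item the classical zero-free region for $\zeta(s)$;
\item the effective bound $1-\beta\gg q^{-1/2}\LL^{-2}$ for a real zero of a real character;
\item for $1/2\le\re s\le3$ and $|\im s|\le q$, the formula
\begin{equation}\label{partial}
\frac{L'}{L}(s,\chi)=\sum_{|\gamma-\im s|\le1}\frac1{s-\rho}-\frac{\delta_\chi}{s-1}+O(\LL),
\end{equation}
in which the sum runs over $O(\LL)$ zeros of $L(s,\chi)$.
\end{itemize}

\section{Two basic lemmas}
Let $s=\sigma+it$ with $4/5\le\sigma\le1+\LL^{-1}$ and $|t|\le q^{2\eps}$. Let $Z$ be a collection of $O(1)$ zeros of $L(\cdot,\chi)$, each with $\beta\ge3/4$ and $|\gamma|\le q^{2\eps}$. We call $(\chi,s,Z)$ \emph{admissible} if, in addition,
\begin{equation}\label{adm}
\beta\le\sigma-\LL^{-2}\quad\text{for every zero $\rho\notin Z$ of $L(\cdot,\chi)$ with }|\gamma-t|\le q^\eps .
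\end{equation}
Put $\eta=(1-\sigma)_+$ and
\[ \kappa_\chi=(1-\delta_\chi)\Bigl(\frac16+\eta\Bigr),\qquad
g(w)=(w-1)^{\delta_\chi}L(w,\chi)\prod_{\rho\in Z}(w-\rho)^{-1}. \]
The function $g$ is entire. By (\ref{partial}) and (\ref{adm}),
\begin{equation}\label{crude}
g(w)\ne0\quad\text{and}\quad \frac{g'}{g}(w)\ll\LL^3\qquad(\sigma\le\re w\le3,\ \ |\im w-t|\le q^\eps-1).
\end{equation}

\begin{lemma}[compare Lemma 3.1 of \cite{Hea92}]\label{logder}
Let $(\chi,s,Z)$ be admissible. If $\re w=\sigma$ and $|\im w-t|\le q^\eps/2$, then
\[ -\re\frac{g'}{g}(w)\le(\kappa_\chi+O(\eps))\LL . \]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Lbound}
L(\sigma-\tfrac13+i\tau,\chi)\ll q^{2\kappa_\chi/3+O(\eps)}\qquad(|\tau|\le2q^{2\eps}).
\end{equation}
For $\chi_0$ this follows from $\zeta(\sigma-\frac13+i\tau)\ll1+|\tau|$, since the Euler factors at the primes dividing $q$ contribute $O(q^\eps)$. For $\chi\ne\chi_0$, take the geometric mean of (\ref{burgess}) and the P\'olya--Vinogradov bound, with weights $1-3\eta/2$ and $3\eta/2$. It gives
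\[ \sum_{n\le y}\chi(n)\ll y^{2/3-\eta}q^{1/9+7\eta/12+\eps}. \]
Partial summation, with this bound for $y\le q^2$ and P\'olya--Vinogradov beyond, yields (\ref{Lbound}).

Now consider
\[ Q(z)=e^{z^2}\,\frac{\overline{g(w-\bar z)}}{g(w+z)} \]
on the rectangle $0\le\re z\le1/3$, $|\im z|\le\LL^2$. It is holomorphic there by (\ref{crude}).

On the left side $w-\bar z=w+z$, so $|Q|\le1$. On the right side $|L(w+z,\chi)|\gg1$, because $\sigma+1/3\ge17/15$. Each linear factor of $g$ changes $|Q|$ there by a bounded factor, because $\sigma-1/3<0.7$ and $\beta\ge3/4$. So (\ref{Lbound}) gives $|Q|\le M$ on the right side, where $M=q^{2\kappa_\chi/3+O(\eps)}\ge1$. On the horizontal sides we have $g(w-\bar z)\ll q^{O(1)}$, and integrating (\ref{crude}) from real part $3$ gives $1/g(w+z)\ll\exp(O(\LL^3))$. The factor $e^{z^2}\ll\exp(-\LL^4)$ therefore makes $|Q|\le1$ on these sides.

By the maximum principle, $|Q(z)M^{-3z}|\le1$ throughout the rectangle. Equality holds at $z=0$. Differentiating along the real axis there gives $-2\re(g'/g)(w)\le3\log M$.
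\end{proof}

\begin{condition}
The function $f:\R\to[0,1]$ is even, continuous and compactly supported, and its Fourier transform is non-negative.
\end{condition}

For such an $f$ we write
\[ F(z)=\int_0^\infty f(v)e^{-zv}\,dv,\qquad
K(s,\chi)=\frac1\LL\sum_{n\ge1}\Lambda(n)\re\Bigl(\frac{\chi(n)}{n^s}\Bigr)f\Bigl(\frac{\log n}{\LL}\Bigr). \]

\begin{lemma}[compare Lemmas 5.2 and 5.3 of \cite{Hea92}]\label{smooth}
Let $f$ be a fixed smooth function satisfying Condition 1, and let $(\chi,s,Z)$ be admissible. Then
\[ K(s,\chi)\le\delta_\chi\re F((s-1)\LL)-\sum_{\rho\in Z}\re F((s-\rho)\LL)+\kappa_\chi+O(\eps). \]
When $\sigma=1$, neither (\ref{adm}) nor the smoothness of $f$ is needed.
\end{lemma}

\begin{proof}
Put $\Phi(z)=\int_\R f(v)e^{zv}\,dv$. For $\re w>1$ we have
\[ -\frac{g'}{g}(w)=\sum_n\frac{\Lambda(n)\chi(n)}{n^w}+\sum_{\rho\in Z}\frac1{w-\rho}-\frac{\delta_\chi}{w-1}. \]
Laplace inversion, applied to each term, gives
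\begin{multline*}
K(s,\chi)+\sum_{\rho\in Z}\re F((s-\rho)\LL)-\delta_\chi\re F((s-1)\LL)\\
=\re\frac{-1}{2\pi i\LL}\int_{\re z=\LL}\Phi(z)\,\frac{g'}{g}\Bigl(s+\frac z\LL\Bigr)\,dz .
\end{multline*}
Move the part $|\im z|\le q^\eps$ of the contour to the imaginary axis, as (\ref{crude}) permits. For $0\le\re z\le\LL$ and every $B$ we have $\Phi(z)\ll_B q^{O(1)}|z|^{-B}$, with an exponent of $q$ independent of $B$. Hence the other parts of the contour contribute $o(1)$. On the axis $\Phi(iy)\ge0$, and $\frac1{2\pi}\int\Phi(iy)\,dy=f(0)\le1$. Lemma \ref{logder} now gives the inequality.

For the last assertion, first replace $\sigma=1$ by $1+\LL^{-2}$. This makes (\ref{adm}) automatic and changes each term by $o(1)$. Then convolve $f$ with a narrow smooth even probability density whose Fourier transform is non-negative. This preserves Condition 1 and changes $f$ uniformly by as little as we please. Since $\sum_{n\le y}\Lambda(n)/n\ll\log y$ and $|Z|\ll1$, a fixed such density changes both sides by at most $\eps$.
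\end{proof}

\section{A function satisfying Condition 1}\label{kernel}
Except in \S\ref{secrep}, we take $f$ to be Bohman's kernel,
\[ f(v)=\Bigl(1-\frac{|v|}\pi\Bigr)\cos v+\frac{\sin|v|}\pi\quad(|v|\le\pi),\qquad f(v)=0\quad(|v|>\pi). \]
This is $2/\pi$ times the convolution square of the function $\cos v$ restricted to $[-\pi/2,\pi/2]$. So it satisfies Condition 1. From $f''+f=\frac2\pi\sin v$ on $(0,\pi)$ we get
\[ F(z)=\frac z{1+z^2}+\frac2\pi\cdot\frac{1+e^{-\pi z}}{(1+z^2)^2},\qquad F(0)=\frac4\pi . \]

For $\lambda\ge0$ and real $y$ we have
\begin{equation}\label{compare}
\re F(\lambda+iy)\ge e^{-\pi\lambda}\re F(iy)\ge0 .
\end{equation}
Indeed, twice the difference of the first two quantities is the Fourier transform of $f(v)\,(e^{-\lambda|v|}-e^{-\pi\lambda})_+$. The second factor is even, compactly supported and convex on $[0,\infty)$. Its Fourier transform is thus non-negative by P\'olya's criterion, and so is that of the product.

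\begin{lemma}\label{numeric}
Put $A=F(0)-\frac16$. For $\lambda\ge0.22$,
\[ F(\lambda)-Ae^{-L\lambda}\ge0.726-0.354\,(\lambda-0.8)_+ . \]
\end{lemma}

\begin{proof}
The following values are correct to within $10^{-5}$.
\[
\begin{array}{c|cccc}
\lambda&0.22&0.8&0.9&1\\ \hline
F(\lambda)&1.07922&0.74367&&0.66603\\
F'(\lambda)&&-0.42564&&-0.35367\\
Ae^{-L\lambda}&0.35249&0.01727&0.01027&
\end{array}
\]
Let $R(\lambda)=F(\lambda)-Ae^{-L\lambda}$. The function
\[ e^{L\lambda}R'(\lambda)=AL-\int_0^\pi vf(v)e^{(L-v)\lambda}\,dv \]
is decreasing. So the minimum of $R$ on $[0.22,0.8]$ is attained at an endpoint, and both endpoint values exceed $0.7263$.

For $\lambda\ge0.8$ we bound $R(\lambda)+0.354(\lambda-0.8)$ from below by replacing the convex function $F$ with a tangent. On $[0.8,0.9]$, the tangent at $0.8$ leaves a concave function that exceeds $0.7262$ at both ends. On $[0.9,\infty)$, the tangent at $1$ leaves an increasing function that exceeds $0.7264$ at $0.9$.
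\end{proof}

\section{Linnik's theorem and the zeros of $L(s,\chi)$}
Fix a smooth $h\ge0$, supported in a compact interval of $(0,\infty)$, with $\int h=1$ and $\int|h''|\le\eps$. Any sufficiently dilated bump function will do. Let $H$ be its Laplace transform, and give each zero the weight
\[ c_\rho=e^{-L\lambda}|H(1-\rho)|. \]
For $\re z\ge0$ we have $|H(z)|\le1$, $|z^2H(z)|\le\eps$ and $H(z)\ll_B|z|^{-B}$. Hence
\begin{equation}\label{cbounds}
c_\rho\le e^{-L\lambda},\qquad c_\rho\le\frac{(1+\eps)e^{-L\lambda}}{1+\gamma^2},\qquad c_\rho\ll_B\frac{e^{-L\lambda}}{(1+|\gamma|)^B}.
\end{equation}
Choose $C$ so that $h$ vanishes beyond $\log C$.

\begin{lemma}\label{explicit}
If $P(q)>Cq^L$, then $\sum_\rho c_\rho\ge1-O(q^{-1})$.
\end{lemma}

\begin{proof}
Put $x=q^L$. Apply Mellin inversion for the primitive character inducing $\chi$, and move the line of integration to $\re s=-1/2$. This gives the usual explicit formula
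\[ \sum_n\frac{\Lambda(n)\chi(n)}n\,h\Bigl(\log\frac nx\Bigr)=\delta_\chi-\sum_{L(\rho,\chi)=0}x^{\rho-1}H(1-\rho)+O(\LL/x). \]
Let $a$ be a reduced class with no prime up to $Cx$. Multiply by $\bar\chi(a)$ and sum over $\chi$. Only proper prime powers remain on the left, and they contribute $O(q\LL x^{-1/2})=O(q^{-1})$.
\end{proof}

Let $\NN$ be the collection of zeros with $\lambda\le\sqrt\LL$ and $|\gamma|\le\LL$. None of them belongs to $\chi_0$, by the zero-free region for $\zeta(s)$. By (\ref{montgomery}),
\begin{equation}\label{few}
|\NN|\ll e^{3\sqrt\LL}.
\end{equation}
Sum (\ref{montgomery}) and (\ref{cbounds}) over unit intervals of $\lambda$ and dyadic intervals of $1+|\gamma|$. Since $L-5/2=2.7$, we get
\[ \sum_{\lambda\ge\xi,\ |\gamma|\ge U}c_\rho\ll_B\LL^{14}(1+U)^{-B}e^{-2.7\xi}\qquad(\xi,U\ge0). \]
As $2.7>8/3$, it follows uniformly for $\xi\ge0$ that
\begin{equation}\label{far}
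\sum_{|\gamma|>q^\eps}c_\rho\ll q^{-1},\qquad\sum_{\rho\notin\NN,\ \lambda\ge\xi}c_\rho\ll\LL^{-1}e^{-8\xi/3}.
\end{equation}

\chapter{Estimates for the zeros}

\section{Repulsion by a real zero}\label{secrep}

\begin{lemma}\label{repulsion}
Suppose that a real character $\chi_1\ne\chi_0$ has a real zero $\rho_1$ with $\lambda_1<0.22$. Then every other zero with $|\gamma|\le q^\eps$ satisfies
\[ \lambda\ge\lambda^*:=1.28+\frac38\log\frac{0.22}{\lambda_1}. \]
\end{lemma}

\begin{proof}
Since $\lambda_1\gg q^{-1/2}\LL^{-1}$, we have $\lambda^*\le(3/16+o(1))\LL$. Suppose that the claim fails. Among all zeros other than $\rho_1$, let $\rho_2$ maximize $\beta-|\gamma|q^{-2\eps}$, and let $\chi_2$ be its character. Then $\lambda_2\le\lambda^*+o(1)$ and $|\gamma_2|\le q^{2\eps}$. Moreover, every zero other than $\rho_1$ with $|\gamma|\le|\gamma_2|+q^\eps$ has $\beta\le\beta_2+q^{-\eps}$.

Put $\sigma=\beta_2+2\LL^{-2}=1-\xi/\LL$ and $\kappa=1/6+(1-\sigma)_+$. Then $\sigma\ge4/5$. Condition (\ref{adm}) holds at $s=\sigma$ and at $s=\sigma+i\gamma_2$ for every character, provided that $\rho_1$ is put into $Z$ when the character is $\chi_1$.

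Let $T=4/3$ if $\lambda_1\ge\LL^{-1}$, and $T=5/2$ otherwise. In this proof $f$ is a smooth function satisfying Condition 1 with
\[ f(v)\le(1-|v|/T)_+,\qquad F(0)\ge T/2-\eps . \]
One may take $1/T$ times the convolution square of a suitable smooth even non-negative minorant of the indicator of $[-T/2,T/2]$. Put
\[ \Delta=F(-\xi)-F(\lambda_1-\xi)=\int_0^Tf(v)e^{\xi v}(1-e^{-\lambda_1v})\,dv . \]

From $(\chi_0(n)+\chi_1(n))(1+\re\chi_2(n)n^{-i\gamma_2})\ge0$ we get
\[ 0\le K(\sigma,\chi_0)+K(\sigma,\chi_1)+K(\sigma+i\gamma_2,\chi_2)+K(\sigma+i\gamma_2,\chi_1\chi_2). \]
Apply Lemma \ref{smooth}, putting $\rho_2$ into $Z$ in the third term. Up to $O(\eps)$, the first two terms total at most $\Delta+\kappa$. If $\chi_2\notin\{\chi_0,\chi_1\}$, the last two total at most $2\kappa-F(0)$. Otherwise their characters are $\chi_0$ and $\chi_1$, and they total at most
\[ \re\{F(-\xi+i\gamma_2\LL)-F(\lambda_1-\xi+i\gamma_2\LL)\}+\kappa-F(0)\le\Delta+\kappa-F(0). \]
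In either case
\begin{equation}\label{lowerD}
\Delta\ge\min\{T/2-3\kappa,\ T/4-\kappa\}-O(\eps).
\end{equation}
On the other hand, $1-e^{-\lambda_1v}\le\lambda_1v$ and $\xi\le\lambda^*+o(1)$ give
\begin{equation}\label{upperD}
\Delta\le(1+o(1))\,\lambda_1\Bigl(\frac{0.22}{\lambda_1}\Bigr)^{3T/8}\int_0^Tv\Bigl(1-\frac vT\Bigr)e^{1.28v}\,dv .
\end{equation}

If $T=4/3$, then $\kappa=1/6+o(1)$, so (\ref{lowerD}) gives $\Delta\ge1/6-O(\eps)$. The integral in (\ref{upperD}) is then $0.7475\ldots<3/4$, so $\Delta\le0.22\cdot\frac34=0.165$. If $T=5/2$, then $\kappa\le11/30$, so (\ref{lowerD}) gives $\Delta\ge0.15-O(\eps)$, while (\ref{upperD}) gives $\Delta\ll\lambda_1^{1/16}=o(1)$. Both cases are contradictory.
\end{proof}

\section{A zero-free region}
We return to the function $f$ of \S\ref{kernel}.

\begin{lemma}\label{zerofree}
Let $\rho\in\NN$ belong to $\chi$. If $\rho$ or $\chi$ is not real, then $\lambda>0.22$.
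\end{lemma}

\begin{proof}
Suppose that $\lambda\le0.22$, so that $e^{-\pi\lambda}>1/2$. The inequality
\[ 0\le(1+\cos\theta)(1+2\cos\theta)^2=5+8\cos\theta+4\cos2\theta+\cos3\theta \]
gives
\[ 0\le5K(1,\chi_0)+8K(1+i\gamma,\chi)+4K(1+2i\gamma,\chi^2)+K(1+3i\gamma,\chi^3). \]
Apply Lemma \ref{smooth}, with $\rho\in Z$ in the second term. If $\chi$ has order at least $4$, we obtain
\begin{equation}\label{cubic}
8F(\lambda)\le5F(0)+\tfrac{13}6+O(\eps).
\end{equation}

If $\chi$ has order $j\in\{2,3\}$, the bound for the term with $\chi^j$ contains the extra summand $\re F(ij\gamma\LL)$. The preceding term has character $\chi^{j-1}=\bar\chi$, and there we add $\bar\rho$ to $Z$. This is a new zero also when $j=2$, since $\rho$ is then not real. It contributes $-\re F(\lambda+ij\gamma\LL)$, with a coefficient at least twice as large. By (\ref{compare}) this outweighs the extra summand, so (\ref{cubic}) holds in every case.

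But $8F(\lambda)\ge8F(0.22)>8.63$, whereas $5F(0)+13/6<8.54$.
\end{proof}

\section{Estimates for the zero density}

\begin{lemma}\label{density}
Uniformly for $\xi\ge1$,
\[ \sum_{\rho\in\NN}\frac{(\xi-\lambda)_+}{1+\gamma^2}\le(6+O(\eps))\,(e^{11\xi/6}-e^\xi). \]
\end{lemma}

\begin{proof}
By (\ref{few}) we may assume that $\xi\le2\sqrt\LL$. Let $X$ be the set of characters that have a zero in $\NN$. Both $|X|$ and $e^\xi$ are $q^{o(1)}$, so errors that save a fixed power of $q$ will be negligible.

\medskip\noindent\textbf{Step 1 (the weights).} Put
\[ w=\tfrac1{12}-\eps,\qquad\ell=\tfrac5{12},\qquad u=\tfrac12,\qquad v=u+\eps^{-1}. \]
Thus $\ell=w+\frac13+\eps$ and $u=2w+\frac13+2\eps$. Let $k(r)=k_0e^{-2\xi(r-u)}$ on $[u,v]$, and $k=0$ elsewhere. Here $k_0=2\xi(1+O(\eps))$ is chosen so that $\int k=1$. For an interval $I$, define
\[ \alpha(n)=\frac{\Lambda_{q^w}(n)}{w\LL},\qquad b_I(n)=\int_Ik(r)\sum_{d\mid n,\ d\le q^r}\mu(d)\,dr,\qquad b=b_\R . \]
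These are divisor sums with coefficients of modulus at most $1$. We have $\alpha(1)=b(1)=1$, and $b(n)=0$ for $1<n\le q^u$.

If $\chi\ne\chi_0$, $|a_d|,|a'_e|\le1$ and $y=q^t$, then (\ref{burgess}) gives
\begin{equation}\label{typeI}
\sum_{n\le y}\chi(n)\sum_{\substack{d\mid n\\ d\le q^{r_1}}}a_d\sum_{\substack{e\mid n\\ e\le q^{r_2}}}a'_e
\ll q^{1/9+\eps/12}\sum_{d,e}\Bigl(\frac y{[d,e]}\Bigr)^{2/3}
\ll y\,q^{\eps/12-(t-r_1-r_2-1/3)/3}.
\end{equation}
For $\chi\in X$, put $S_\chi(y)=\sum_{1<n\le y}\alpha(n)b(n)\chi(n)$. This vanishes for $t\le u$. For all $t\ge0$, (\ref{typeI}) gives
\begin{equation}\label{larget}
S_\chi(y)\ll y\,q^{-\eps/4-(t-v-\ell)/3}.
\end{equation}

\medskip\noindent\textbf{Step 2 (Jensen's formula).} The series $G(s)=\sum_n\alpha(n)b(n)\chi(n)n^{-s}$ equals $L(s,\chi)$ times a Dirichlet polynomial. So $G$ is entire and vanishes at the zeros of $L(s,\chi)$, with at least the same multiplicity. By (\ref{larget}),
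\[ G(s)=s\int_1^\infty(1+S_\chi(y))\,y^{-s-1}\,dy\qquad(\re s>2/3). \]
Put $\sigma=1-\xi/\LL$. Since the terms with $1<n\le q^{1/2}$ vanish, $G(2\sigma)=1+O(q^{-1/3})$.

The Poisson measure of the half-plane $\re s>\sigma$ at the point $2\sigma$ is $d\omega=\sigma\,d\tau/(\pi|\sigma+i\tau|^2)$. As $G$ has polynomial growth in this half-plane, the Poisson--Jensen inequality gives
\[ \log|G(2\sigma)|+\sum_{\substack{L(\rho,\chi)=0\\ \beta>\sigma}}\log\Bigl|\frac\rho{2\sigma-\rho}\Bigr|\le\int\log|G|\,d\omega\le\frac12\int(|G|^2-1)\,d\omega . \]
On the left, $|\rho|^2-|2\sigma-\rho|^2=4\sigma(\beta-\sigma)$, so each term of the sum is at least $2\sigma(\beta-\sigma)/(1+\gamma^2)$. On the right, Plancherel's theorem gives
\[ \int|G|^2d\omega=2\sigma\int_1^\infty\frac{|1+S_\chi(y)|^2}{y^{2\sigma+1}}\,dy
=2\re G(2\sigma)-1+2\sigma\int_1^\infty\frac{|S_\chi(y)|^2}{y^{2\sigma+1}}\,dy . \]
Substitute $y=q^t$, sum over $X$, and discard $t>v+\ell$ by (\ref{larget}). We obtain
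\begin{equation}\label{jensen}
\sum_{\rho\in\NN}\frac{(\xi-\lambda)_+}{1+\gamma^2}\le\frac{\LL^2}2\int_u^{v+\ell}e^{2\xi t}\sum_{\chi\in X}\Bigl|\frac{S_\chi(q^t)}{q^t}\Bigr|^2dt+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3 (only a window of $b$ matters).} Fix $t\in[u,v+\ell]$, and put $y=q^t$ and $I=[t-\ell,t]$. The part $r>t$ of the integral defining $b(n)$ vanishes for $1<n\le y$, because it contains the complete sum $\sum_{d\mid n}\mu(d)$. The part $r<t-\ell$ is covered by (\ref{typeI}), with $r_1=w$ and $r_2=t-\ell$. Therefore
\begin{equation}\label{window}
S_\chi(y)=\sum_{n\le y}b_I(n)\alpha(n)\chi(n)+O(yq^{-\eps/4}).
\end{equation}

The vectors $(\alpha(n)\chi(n))_{n\le y}$, $\chi\in X$, are almost orthogonal. By (\ref{graham}), each has squared norm at most $(1+o(1))y/(w\LL)$. By (\ref{typeI}) with $r_1=r_2=w$, the inner product of two different ones is $O(yq^{-\eps/2})$. The largest eigenvalue of their Gram matrix is thus at most $(1+o(1))y/(w\LL)$, and so
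\begin{equation}\label{bessel}
\sum_{\chi\in X}\Bigl|\sum_{n\le y}b_I(n)\alpha(n)\chi(n)\Bigr|^2\le(1+o(1))\frac y{w\LL}\sum_{n\le y}b_I(n)^2 .
\end{equation}

Let $k_I$ equal $k$ on $I$ and $0$ elsewhere. Its total variation is at most $2m(t)$, where $m(t)=k_0e^{-2\xi(t-\ell-u)_+}$. Integration by parts gives $b_I(n)=-\LL^{-1}\int\Lambda_{q^r}(n)\,dk_I(r)$, the jumps of $k_I$ being included. It also gives $\iint\min\{r,r'\}\,dk_I(r)\,dk_I(r')=\int_Ik^2$. Since $q^r\le y$ on $I$, formula (\ref{graham}) yields
\begin{equation}\label{norm}
\sum_{n\le y}b_I(n)^2=\frac y\LL\Bigl(\int_{t-\ell}^tk(r)^2\,dr+O\bigl(m(t)^2/\LL\bigr)\Bigr).
\end{equation}

\medskip\noindent\textbf{Step 4 (conclusion).} Insert (\ref{window})--(\ref{norm}) into (\ref{jensen}). The error in (\ref{window}) contributes $o(1)$. The error in (\ref{norm}) contributes $O(\xi\LL^{-1}e^{2\xi(u+\ell)})=o(e^{11\xi/6})$. Up to a factor $1+o(1)$, the main term is
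\[ \frac1{2w}\int e^{2\xi t}\int_{t-\ell}^tk(r)^2\,dr\,dt
=\frac{e^{2\xi\ell}-1}{4w\xi}\int k(r)^2e^{2\xi r}\,dr
=\frac{k_0}{4w\xi}\,e^{2\xi u}(e^{2\xi\ell}-1). \]
This equals $(6+O(\eps))(e^{11\xi/6}-e^\xi)$.
\end{proof}

We record what this says about the weights $c_\rho$.

\begin{lemma}\label{moments}
\begin{enumerate}
\item[(a)] For $\xi_0\ge1.28$ we have $\displaystyle\sum_{\rho\in\NN,\ \lambda\ge\xi_0}c_\rho\le0.65\,e^{-8(\xi_0-1.28)/3}$.
\item[(b)] We have $\displaystyle\sum_{\rho\in\NN}c_\rho(\lambda-0.8)_+\le0.202$.
\item[(c)] There is a collection $\NN_0\subseteq\NN$ of $O(1)$ zeros with $\displaystyle\sum_{\rho\in\NN\setminus\NN_0}c_\rho\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_1=L-11/6=101/30$ and $L_2=L-1=21/5$.

(a) For $\lambda\ge\xi_0$ we have $e^{-L\lambda}=L^2\int_{\xi_0}^\infty(\xi-\lambda)_+e^{-L\xi}\,d\xi$. By (\ref{cbounds}) and Lemma \ref{density}, the sum is at most $(6+O(\eps))L^2L_1^{-1}e^{-L_1\xi_0}$. Now $L_1>8/3$, and $6L^2L_1^{-1}e^{-1.28L_1}=0.647\ldots$

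(b) Put $\xi_1=0.8+2/L=77/65$. The second derivative of $(\xi-0.8)e^{-L\xi}$ is $L^2(\xi-\xi_1)e^{-L\xi}$. Hence
\[ (\lambda-0.8)e^{-L\lambda}=L^2\int_\lambda^\infty(\xi-\lambda)(\xi-\xi_1)e^{-L\xi}\,d\xi
\le L^2\int_{\xi_1}^\infty(\xi-\lambda)_+(\xi-\xi_1)e^{-L\xi}\,d\xi . \]
The right side is non-negative, so it also bounds the positive part of the left side. By (\ref{cbounds}) and Lemma \ref{density}, the sum in (b) is at most $1+O(\eps)$ times
\[ 6L^2\bigl(L_1^{-2}e^{-L_1\xi_1}-L_2^{-2}e^{-L_2\xi_1}\bigr)=0.2017\ldots \]

(c) Fix $\xi_0$ so large that the bound in (a) is below $\eps/2$. Lemma \ref{density} with $\xi=\xi_0+1$ gives $\sum_{\rho\in\NN,\,\lambda<\xi_0}(1+\gamma^2)^{-1}\ll1$. Among these zeros, $O(U^2)$ have $|\gamma|\le U$. The others have total weight $O(U^{-2})$, by (\ref{cbounds}). Take for $U$ a large constant.
\end{proof}

\section{Estimates for the zero density: small $\lambda$}

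\begin{lemma}[compare Lemma 12.1 of \cite{Hea92} and Theorem H of \cite{Pin18}]\label{square}
Let $\rho_1,\dots,\rho_N$ be different members of $\NN$, where $N\ll1$. Let $0\le p_j\le e^{-\pi\lambda_j}$ and $\sum_jp_j=1$. Then, with $A=F(0)-\frac16$,
\[ \sum_jp_j\bigl(F(\lambda_j)-Ap_j\bigr)\le\frac1\pi+\frac13+O(\eps). \]
\end{lemma}

\begin{proof}
Let $\chi_j$ be the character of $\rho_j$. Expanding
\[ \chi_0(n)\Bigl|\frac12+\sum_jp_j\chi_j(n)n^{-i\gamma_j}\Bigr|^2\ge0 \]
gives
\[ 0\le\frac14K(1,\chi_0)+\sum_jp_jK(1+i\gamma_j,\chi_j)+\sum_{j,k}p_jp_kK(1+i(\gamma_j-\gamma_k),\chi_j\bar\chi_k). \]
Apply Lemma \ref{smooth}. In the single sum, let $Z$ consist of all $\rho_k$ with $\chi_k=\chi_j$. Elsewhere, let $Z$ be empty.

An ordered pair $j\ne k$ with $\chi_j=\chi_k$ contributes to both sums. With $y=(\gamma_j-\gamma_k)\LL$, its total contribution is
\[ p_j\bigl(p_k\re F(iy)-\re F(\lambda_k+iy)\bigr), \]
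which is at most $0$ by (\ref{compare}). The pairs with $\chi_j\ne\chi_k$ contribute at most $\frac16(1-\sum_jp_j^2)$. What remains is
\[ 0\le\frac{F(0)}4+\frac16-\sum_jp_jF(\lambda_j)+F(0)\sum_jp_j^2+\frac16\Bigl(1-\sum_jp_j^2\Bigr)+O(\eps), \]
and this is the assertion.
\end{proof}

\chapter{Proof of Theorem \ref{main}}

It suffices to show that $P(q)\le Cq^L$ for $q\ge q_0$. Indeed, a smaller $q$ has a multiple $q'\in[q_0,2q_0]$, and $P(q)\le P(q')$. So suppose that $q\ge q_0$ and $P(q)>Cq^L$. By Lemma \ref{explicit},
\begin{equation}\label{mass}
\sum_\rho c_\rho\ge1-O(q^{-1}).
\end{equation}

\section{Case 1: a real zero with $\lambda<0.22$}
Suppose that a real character $\chi_1\ne\chi_0$ has a real zero $\rho_1$ with $\lambda_1<0.22$. Since $e^{-0.22L}<0.34$, convexity gives
\[ c_{\rho_1}\le e^{-L\lambda_1}\le1-3\lambda_1 . \]
By Lemma \ref{repulsion}, every other zero has $|\gamma|>q^\eps$ or $\lambda\ge\lambda^*$. By Lemma \ref{moments}(a), those in $\NN$ have total weight at most $0.65\lambda_1/0.22<2.96\lambda_1$. By (\ref{far}), the rest have total weight $O(\lambda_1/\LL+q^{-1})$. Therefore
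\[ \sum_\rho c_\rho\le1-(0.04-o(1))\lambda_1+O(q^{-1}). \]
This contradicts (\ref{mass}), because $\lambda_1\gg q^{-1/2}\LL^{-1}$.

\section{Case 2: no such zero}
Now every zero in $\NN$ has $\lambda\ge0.22$, by Lemma \ref{zerofree}. Let $\NN_0$ be as in Lemma \ref{moments}(c), and put $S=\sum_{\rho\in\NN_0}c_\rho$. By (\ref{far}) and (\ref{mass}) we have $S\ge1-2\eps$. The numbers $p_\rho=c_\rho/S$, $\rho\in\NN_0$, have sum $1$ and satisfy
\[ p_\rho\le(1+3\eps)c_\rho\le(1+3\eps)e^{-L\lambda}\le e^{-\pi\lambda}. \]
Lemma \ref{square}, Lemma \ref{numeric} and Lemma \ref{moments}(b) now give, in turn,
\begin{align*}
\frac1\pi+\frac13&\ge\sum_{\rho\in\NN_0}p_\rho\bigl(F(\lambda)-Ae^{-L\lambda}\bigr)-O(\eps)\\
&\ge0.726-0.354\sum_{\rho\in\NN_0}p_\rho(\lambda-0.8)_+-O(\eps)\\
&\ge0.726-0.354\cdot0.202-O(\eps).
\end{align*}
The left side is less than $0.652$, while $0.726-0.354\cdot0.202>0.654$. For sufficiently small $\eps$ this is a contradiction, and Theorem \ref{main} follows. \qed

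\end{document}
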